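\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Scaling Laws for Large Gaussian Sensor Networks under Bandwidth Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $M$ sensors observe a Gaussian source in independent noise, and share a Gaussian multiple-access channel under a fixed total power, uncoded transmission attains a mean squared error of order $1/M$. This requires one channel use per source sample. With $\rho<1$ uses per sample the scaling law has been unknown: the cut-set bound allows a decay as fast as $M^{-\rho}$, while the distortion of linear and separation-based schemes does not vanish at all. We show that the optimum distortion decays polylogarithmically. A scheme combining modulo-lattice operations with prediction at the decoder achieves $O((\ln\ln M/\ln M)^2)$ for every $\rho>0$. Conversely, for $\rho<1$ every code, of any block length, has distortion $\Omega((\ln M)^{-2/(1-\rho)})$. Among codes of block length $(\ln M)^{o(1)}$, which include our scheme, the optimum is exactly $(\ln M)^{-2+o(1)}$. The lattice cell in the scheme is much smaller than the observation noise, so the modulo operation is carried out by the channel average and not by any one sensor.
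\end{abstract}

\textbf{keywords:} joint source/channel coding, sensor networks, CEO problem, bandwidth compression, modulo-lattice modulation, prediction, scaling laws, polynomial maps.

\section{Introduction}

The Gaussian sensor network is a standard example of the failure of source/channel separation. Many sensors see noisy copies of one source, and talk to a fusion center over a common channel. If each of them simply amplifies its observation, the channel adds the signals coherently and averages out the observation noise. The distortion then falls as $1/M$ in the number of sensors, even if their \emph{total} power stays fixed \cite{GV03}. With one channel use per source sample this strategy is exactly optimal \cite{Gastpar08}.

In this work we consider the same network with only $\rho<1$ channel uses per source sample. This happens when the source has a larger bandwidth than the channel, or when several independent quantities are monitored through one receive antenna. Gastpar and Vetterli \cite{GV05} studied how the distortion depends on the number of sensors, the power and the bandwidth. Their cut-set argument, specialized to a unit-variance source, observation noise variance $\sigma^2$ and total signal-to-noise ratio $P$, gives
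\begin{equation}\label{cutset}
D\ \ge\ \max\left\{\frac{\sigma^2}{\sigma^2+M},\ (1+MP)^{-\rho}\right\}.
\end{equation}
For $\rho\ge1$ this has the correct order. For $\rho<1$ it is of order $M^{-\rho}$, and the standard schemes are far from it. A linear scheme misses a fraction $1-\rho$ of the source dimensions, so $D\ge1-\rho$. Separation has a bounded sum rate, so $D\ge(1+P)^{-\rho}$. Even if the sensors could cooperate perfectly in sending their compressed observations, the rate would be of order $\ln M$, and the solution of the CEO problem \cite{VB97,Oohama98} would give $D$ of order $1/\ln M$. Can a nonlinear scheme keep a polynomial decay? If not, can the distortion vanish, and how fast?

We show that for every $\rho<1$ polynomial decay is impossible, so (\ref{cutset}) is exponentially loose. The distortion nevertheless vanishes, and does so faster than under separation with ideal cooperation. Table~\ref{tab} summarizes the results. The exponent of $\ln M$ is determined exactly for block lengths $(\ln M)^{o(1)}$. For unrestricted block length we place it between $2$ and $2/(1-\rho)$, and we do not close that gap.

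\begin{table}[h]
\centering
\begin{tabular}{|l||c|c|}
\hline
Setting & Lower bound & Achievable\\
\hline\hline
$\rho\ge1$ \cite{GV03,Gastpar08} & $1/M$ & $1/M$\\
\hline
$\rho<1$: cut-set bound, standard schemes & $M^{-\rho}$ & constant\\
\hline
$\rho<1$: this work, any block length & $(\ln M)^{-2/(1-\rho)}$ & $(\ln\ln M/\ln M)^2$\\
\hline
$\rho<1$: this work, block length $(\ln M)^{o(1)}$ & $(\ln M)^{-2-o(1)}$ & $(\ln\ln M/\ln M)^2$\\
\hline
\end{tabular}
\caption{Order of the distortion at fixed total power.}\label{tab}
\end{table}

Previous nonlinear schemes for such channels mostly spend additional bandwidth or power. Nazer and Gastpar \cite{NG07,NG08} use lattices to refine a sum of Gaussian variables under bandwidth expansion. Lattice schemes for a difference of correlated sources appear in \cite{SV}, and a layered one for sums in \cite{Azimi}. In these schemes each transmitter applies a lattice operation to its own data, and the receiver decodes a sum of lattice points. Type-based multiple access \cite{MT06} conveys a histogram of the observations, using one channel dimension per bin. We know of no earlier scheme with vanishing distortion for $\rho<1$ and fixed total power, and of no converse in this regime that improves the order of (\ref{cutset}).

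Our scheme builds on the idea behind the Analog Matching scheme of Kochman and Zamir \cite{AM}, see also \cite{MLM}. The encoder sends a zoomed version of the source modulo a lattice, and the decoder removes the ambiguity using a prediction that the encoder never sees. They name multi-sensor problems as a possible application, without formulating one. A direct application fails here, because the observation noise would have to fit inside the lattice cell, and so the cell could not shrink with $M$. We therefore move the modulo operation into the channel. Each sensor sends a polynomial of its observation, chosen so that the \emph{average} over the sensors is a modulo-lattice function of the clean source. Estimating a non-smooth function through an unbiased estimate of an approximating polynomial is a device from statistics \cite{LNS99,CaiLow11}.

The converse shows that polynomials are all that the network can produce. Up to a bounded amount of information, every code acts as a polynomial map of degree $O(\ln M)$ from $\R^d$ to $\R^n$, with $n<d$. We then prove that the level sets of such a map cannot localize a Gaussian vector. One of our two arguments counts critical points, in the spirit of Yomdin's quantitative Sard theorem \cite{Yomdin83}; a lifting step keeps its constants exponential in the dimension. The other is an $L^1$ form of the weighted Bayesian Cram\'er--Rao bound \cite{BMZ87}, combined with counting oscillations along lines, as is done for polynomial threshold functions \cite{Kane11}.

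Section~\ref{sec:prel} states the problem and the tools we use. Section~\ref{sec:scheme} presents and analyzes the scheme. Section~\ref{sec:conv} proves the lower bounds and the resulting scaling law. Section~\ref{sec:concl} concludes, and the lemmas are proved in the appendix.

\section{Formulation and Preliminaries}\label{sec:prel}

\subsection{Problem Formulation}

The source $S\in\R^d$ has i.i.d. $\mathcal N(0,1)$ entries. Sensor $m=1,\ldots,M$ observes $V_m=S+\sigma W_m$ and sends $X_m=f_m(V_m)\in\R^n$. The fusion center receives
\[
Y=\sum_{m=1}^M X_m+Z
\]
and outputs $\hat S=\varphi(Y)$. The vectors $S,W_1,\ldots,W_M,Z$ are independent and standard Gaussian. The maps $f_m$ and $\varphi$ are arbitrary measurable functions, subject to
\[
n\le\rho d,\qquad \sum_{m=1}^M\E\|X_m\|^2\le nP .
\]
We call $d$ the \emph{block length}. The distortion is $D=\E\|S-\hat S\|^2/d$, and $D^{opt}(M)$ is its infimum over all codes of all block lengths. Throughout, $0<\rho<1$, $\sigma>0$, $P>0$ and $M\ge2$. Asymptotic statements refer to $M\to\infty$ with $\rho,\sigma,P$ fixed.

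\subsection{Modulo-Lattice Operations and Prediction}

Only a scalar lattice is needed. Let $[x]$ be the reduction of $x$ modulo $8\Z$ to $[-4,4)$, and define the \emph{digit}
\[
b(x)=\lfloor x\rfloor \bmod 8\ \in\{0,\ldots,7\}.
\]
Suppose that a decoder holds a prediction $\hat s$ with $|s-\hat s|\le2\Delta$, and learns $b(s/\Delta+u)$ for a known dither $u$. Then
\begin{equation}\label{mlm}
\Bigl|\,\hat s+\Delta\bigl[b(s/\Delta+u)-u+\tfrac12-\hat s/\Delta\bigr]-s\,\Bigr|\le\Delta/2 .
\end{equation}
Indeed, $q=\lfloor s/\Delta+u\rfloor-u+\frac12$ is within $\frac12$ of $s/\Delta$, so $|q-\hat s/\Delta|<4$, and the bracket equals $q-\hat s/\Delta$. This is the correct-decoding mechanism of \cite{AM,MLM}, applied to a quantized value.

\subsection{Gaussian Smoothing}

Let $H_\alpha$ be the orthonormal Hermite polynomials on $\R^d$, where $H_\alpha$ has total degree $|\alpha|$. Then \cite[Ch.~11]{ODonnell}
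\begin{equation}\label{mehler}
\E\bigl[H_\alpha\bigl(V_m/\sqrt{1+\sigma^2}\bigr)\,\big|\,S\bigr]=(1+\sigma^2)^{-|\alpha|/2}H_\alpha(S).
\end{equation}
On polynomials the smoothing can be undone. Let $W,W'$ be independent standard Gaussian scalars, let $p$ be a real polynomial in one variable, and put $\psi(v)=\E\,p(v+i\sigma W')$. Then $\psi$ is a real polynomial, and
\begin{equation}\label{deconv}
\E\,\psi(s+\sigma W)=p(s),
\end{equation}
since $\E(W+iW')^l=0$ for $l\ge1$ by rotation invariance.

\subsection{Counting Solutions and Changing Measure}

We use B\'ezout's theorem in two forms. A system of $n$ polynomial equations of degree at most $J$ in $n$ unknowns has at most $J^n$ isolated complex solutions. A system of $a+a'$ equations in unknowns $(x,x')\in\mathbb C^a\times\mathbb C^{a'}$, each of degree at most $J$ in $x$ and at most $J'$ in $x'$, has at most
\begin{equation}\label{bezout}
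\binom{a+a'}{a}J^a(J')^{a'}
\end{equation}
isolated solutions \cite{MS87}. A real solution with nonsingular Jacobian is isolated in this sense. We also use Sard's theorem and the area and coarea formulas for smooth maps \cite{Federer}. Finally, for probability measures $\mu,\nu$ and a function $q>0$, the relative entropy satisfies
\begin{equation}\label{dv}
\E_\mu\ln q\le \mathrm{KL}(\mu\|\nu)+\ln\E_\nu q .
\end{equation}

\section{The Scheme}\label{sec:scheme}

The scheme works in stages $j=j^*,j^*-1,\ldots,0$, from coarse to fine. Stage $j$ has step size $\Delta_j=2^j\Delta$. It splits the $d$ samples into groups of at most $k_j$, and gives each group $t_j$ channel uses. We take
\[
t_j=2j+1,\quad k_j=\lceil 8(j+1)^3/\rho\rceil,\quad \delta_j=\frac1{128k_j},\quad R_j=\sqrt{2\ln(2k_j16^j)},\quad L_j=C_0k_j^3,
\]
where $C_0$ is an absolute integer constant fixed in the appendix. Since $L_jR_j$ grows polynomially in $j$, the number $C_1=\sup_{j\ge0}2^{-j}L_jR_j$ is finite, and it depends only on $\rho$. For large $M$, set
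\begin{equation}\label{param}
N=\Bigl\lfloor\frac{\ln M}{2\ln\ln M}\Bigr\rfloor,\qquad \Delta=\frac{e^2C_1}{N},\qquad j^*=\lceil2\log_2(1/\Delta)\rceil,\qquad d=\Bigl\lceil\frac{2(j^*+1)^2}{\rho}\Bigr\rceil .
\end{equation}
The following lemma supplies the functions that the sensors apply. Here $V$ denotes one scalar observation.

\begin{lemma}\label{lem:synth}\textbf{(Synthesis of the modulo operation)}
For all large $M$, all $0\le j\le j^*$ and all $u\in[0,1)$, there is a real polynomial $\psi_{j,u}$ with
\[
64^{k_j}\,\E\,\psi_{j,u}(V)^2\le\sqrt M,
\]
whose smoothed version $p_{j,u}(s)=\E\,\psi_{j,u}(s+\sigma W)$ satisfies
\[
|p_{j,u}(s)-b(s/\Delta_j+u)|\le8^{-k_j}
\]
whenever $|s|\le R_j$ and $s/\Delta_j+u$ is at distance at least $\delta_j$ from $\Z$.
\end{lemma}

\emph{Encoder.} Each channel use has its own dither $U$, uniform on $[0,1)$, independent of everything else, and known to all parties. Consider a use that serves a group of stage $j$, and label the samples of the group $1,\ldots,k$, with $k\le k_j$. Sensor $m$ sends
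\begin{equation}\label{enc}
\sqrt P\,M^{-3/4}\,\theta_m,\qquad \theta_m=\sum_{i=1}^k8^{i-1}\psi_{j,U}(V_{m,i}).
\end{equation}

\emph{Decoder.} The decoder divides the channel output by $\sqrt P\,M^{1/4}$, rounds it to the nearest integer, and reduces it modulo $8^k$. It reads the base-$8$ digits $\hat b_1,\ldots,\hat b_k$, least significant first. Starting from $\hat S_i^{(j^*+1)}=0$, at stage $j$ it computes
\begin{equation}\label{dec}
\hat S_i^{(j)}=\hat S_i^{(j+1)}+\Delta_j\cdot\mathrm{median}\,\bigl[\hat b_i-U+\tfrac12-\hat S_i^{(j+1)}/\Delta_j\bigr],
\end{equation}
where the median is over the $t_j$ uses of the group. The output is $\hat S=\hat S^{(0)}$.

\begin{theorem}\label{thm:ach}\textbf{(Achievable distortion)}
For all large $M$ there is a deterministic code of block length $O((\ln\ln M)^2)$ with
\[
D\le C\Bigl(\frac{\ln\ln M}{\ln M}\Bigr)^2,
\]
where $C$ depends only on $\rho$.
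\end{theorem}

\subsection{The Roles of Prediction and of the Modulo Operation}

A channel use can carry many samples only if their contributions are nearly discrete. Otherwise the variation of one sample hides the others. The polynomials $p_{j,u}$ must therefore be flat between the steps of $b$, to an accuracy exponential in the number of bits packed into the use. Flatness costs degree, and degree $N$ costs a factor $e^{O(N\ln N)}$ in power, which the coherent gain $M$ must pay for.

Prediction and the modulo operation keep each stage at three bits per sample, however small $\Delta$ is. The finest stage then needs only constant flatness and constant reliability, and its degree is of order $1/\Delta$. Coarser stages must be more reliable and must use less bandwidth. Their steps are exponentially wider, so they meet these demands within the same degree.

\subsection{Proof of Theorem \ref{thm:ach}}

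\emph{Bandwidth and power.} Since $t_j/k_j\le\rho/(4(j+1)^2)$, the number of channel uses is
\[
n=\sum_{j=0}^{j^*}t_j\lceil d/k_j\rceil\le\frac{\pi^2}{24}\rho d+(j^*+1)^2\le\rho d .
\]
By Lemma~\ref{lem:synth} and the triangle inequality, $\E\,\theta_m^2\le\sqrt M$ for every value of the dither. Each sensor thus spends at most $P/M$ in each use.

\emph{One channel use.} Given $S$ and $U$, the $\theta_m$ are i.i.d. The normalized output is therefore
\[
\sum_{i=1}^k8^{i-1}p_{j,U}(S_i)+\eta,\qquad \E\,\eta^2\le(1+1/P)M^{-1/2}.
\]
Call the use \emph{clean} if $S_i/\Delta_j+U$ is at distance at least $\delta_j$ from $\Z$ for all samples of the group. Suppose that the use is clean, that $|S_i|\le R_j$ throughout the group, and that $|\eta|\le1/4$. Then the normalized output is within $1/7+1/4<1/2$ of the integer $\sum_i8^{i-1}b(S_i/\Delta_j+U)$, so all the digits are read correctly.

\emph{One stage.} Fix a sample $i$. Let $E_j$ be the event that at least one of the following holds for its group at stage $j$.
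\begin{enumerate}
\item Some sample of the group exceeds $R_j$ in magnitude. This has probability at most $2k_je^{-R_j^2/2}=16^{-j}$.
\item More than half of the $t_j$ uses are not clean. Given $S$, the uses fail to be clean independently, each with probability at most $2k_j\delta_j=1/64$. So this has probability at most $2^{t_j}64^{-t_j/2}\le16^{-j}$.
\item Some use has $|\eta|>1/4$. This has probability at most $16t_j(1+1/P)M^{-1/2}$. For large $M$ it is below $16^{-j}$ for all $j\le j^*$, since $16^{j^*}$ is polynomial in $N$.
\end{enumerate}
Hence $\Pr\{E_j\}\le3\cdot16^{-j}$. If $|S_i-\hat S_i^{(j+1)}|\le\Delta_{j+1}$ and $E_j$ does not occur, then more than half of the candidates in (\ref{dec}) satisfy (\ref{mlm}). So does their median, and in particular $|S_i-\hat S_i^{(j)}|\le\Delta_j$.

\emph{Distortion.} Stage $j$ never moves the estimate by more than $4\Delta_j$. Suppose first that $|S_i|\le\Delta_{j^*+1}$. If no $E_j$ occurs, the final error is at most $\Delta$. If $j$ is the largest index for which $E_j$ occurs, the error is at most $\Delta_{j+1}+4\sum_{l\le j}\Delta_l\le10\Delta_j$. Suppose next that $|S_i|>\Delta_{j^*+1}$. Then $|S_i|>1/\Delta$ and $|\hat S_i|\le8\Delta_{j^*}\le4|S_i|$. Altogether,
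\[
D\le\Delta^2+\sum_{j\ge0}3\cdot16^{-j}\cdot100\cdot4^j\Delta^2+25\Delta^2\,\E S_i^4=476\,\Delta^2 .
\]
Some value of the dithers does at least as well as this average, and the power constraint holds for every value. Substituting (\ref{param}) completes the proof. \hfill$\blacksquare$

\section{Limits on Arbitrary Codes}\label{sec:conv}

We first reduce an arbitrary code to a single polynomial map. We then bound what such a map can reveal, once with constants that do not depend on the block length, and once with the sharp power of the degree. In this section
\[
J=\Bigl\lceil\frac{\ln M}{\ln(1+\sigma^2)}\Bigr\rceil,\qquad v=1+2P,\qquad \ell=d-n\ge(1-\rho)d .
\]
We write $g'(s)$ for the Jacobian matrix of a map $g$.

\subsection{Basic Lemma}

\begin{lemma}\label{lem:basic}\textbf{(Equivalent polynomial encoder)}
For every code there is a polynomial map $g:\R^d\to\R^n$ of degree at most $J$, with $g'(s)$ of rank $n$ for almost every $s$, such that $Y^\circ=g(S)+\sqrt v\,Z$ satisfies
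\begin{equation}\label{kl}
\mathrm{KL}\bigl(P_{S,Y}\,\|\,P_{S,Y^\circ}\bigr)\le\frac n2\ln v .
\end{equation}
\end{lemma}

The right side of (\ref{kl}) does not depend on $M$. Adding sensors helps only by raising the degree, and it does so logarithmically.

\subsection{Arbitrary Block Length}

\begin{lemma}\label{lem:ball}\textbf{(Level sets do not localize)}
Let $g:\R^d\to\R^n$, $n<d$, be a polynomial map of degree at most $J$, with $g'$ of rank $n$ almost everywhere. For every measurable $\phi:\R^n\to\R^d$ and every $r>0$,
\[
\Pr\{\|S-\phi(g(S))\|\le r\}\le(64J)^d\Bigl(\frac{er^2}{\ell}\Bigr)^{\ell/2}.
\]
\end{lemma}

\begin{theorem}\label{thm:conv}\textbf{(No polynomial decay)}
Every code satisfies
\[
D\ge\frac{1-\rho}{2e}\bigl(256\,J\,v^\rho\bigr)^{-2/(1-\rho)} .
\]
\end{theorem}

\emph{Proof:} Let $r^2=2dD$ (if $D=0$, argue with an arbitrarily small positive number in its place). Define
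\[
p=\Pr\{\|S-\varphi(Y)\|\le r\},\qquad p^\circ=\Pr\{\|S-\varphi(Y^\circ)\|\le r\}.
\]
Markov's inequality gives $p\ge1/2$. By data processing, the left side of (\ref{kl}) is at least $p\ln(1/p^\circ)-\ln2$. Hence $p^\circ\ge v^{-n}/4$. On the other hand, we may condition on $Z=z$ and apply Lemma~\ref{lem:ball} to $\phi(y)=\varphi(y+\sqrt v\,z)$. This gives
\[
p^\circ\le(64J)^d\Bigl(\frac{2eD}{1-\rho}\Bigr)^{\ell/2}.
\]
Therefore $(2eD/(1-\rho))^{\ell/2}\ge(256Jv^\rho)^{-d}$, and $d/\ell\le1/(1-\rho)$ finishes the proof. \hfill$\blacksquare$

\subsection{Moderate Block Length}

The next lemma bounds the posterior density of one linear function of the source.

\begin{lemma}\label{lem:cr}\textbf{(An $L^1$ information inequality)}
Let $h$ be a polynomial map on $\R^d$ of degree at most $J$, and let $\Pi(s)$ be the orthogonal projection onto the kernel of $h'(s)$. Let $F(t,z)$ be continuously differentiable, with values in $[0,1]$, and nondecreasing in the scalar $t$. Then for every $a\in\R^d$,
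\[
\E\Bigl[a^T\Pi(S)a\cdot\partial_tF\bigl(a^TS,h(S)\bigr)\Bigr]\le5d^{5/2}J\|a\| .
\]
\end{lemma}

\begin{theorem}\label{thm:sharp}\textbf{(Sharp exponent)}
Every code of block length $d$ satisfies
\[
D\ge\frac{v^{-\rho/(1-\rho)}}{7000\,d^7J^2}.
\]
\end{theorem}

\emph{Proof:} By Theorem~\ref{thm:conv}, $D>0$. Let $a_1,\ldots,a_\ell$ be standard Gaussian vectors in $\R^d$, independent of each other and of the network, and let $T_i=a_i^TS$. Given these vectors, let $q(\cdot|y)$ be the Gaussian density on $\R^\ell$ with independent entries of means $a_i^T\varphi(y)$ and variance $dD$. Put
\[
p(t|y)=\E_Z\,q(t\,|\,y+\sqrt v\,Z),
\]
with $Z$ a fresh standard Gaussian vector. We have $\E\ln q(T|Y)=-\frac\ell2\ln(2\pi e\,dD)$. Applying (\ref{dv}) conditionally on $S$ and the $a_i$, and then (\ref{kl}), gives
\begin{equation}\label{low}
\E\ln p(T|g(S))\ge-\frac\ell2\ln(2\pi e\,dD)-\frac n2\ln v .
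\end{equation}

Factor $p(t|y)=\prod_{i=1}^\ell p_i(t_i|y,t_1,\ldots,t_{i-1})$. The conditional distribution function of each factor is a ratio of Gaussian convolutions with a positive denominator, so it is smooth. Apply Lemma~\ref{lem:cr} to this function, with $a=a_i$ and
\[
h(s)=\bigl(g(s),a_1^Ts,\ldots,a_{i-1}^Ts\bigr).
\]
Write $\Pi_i$ for the corresponding projection at $S$, and $p_i$ for the factor evaluated at $(T,g(S))$. Averaging over the directions gives $\E[a_i^T\Pi_ia_i\cdot p_i]\le5d^3J$.

The map $h$ has at most $d-1$ components, so $\Pi_i$ has rank at least one. It is also independent of $a_i$. Hence $\E\ln(a_i^T\Pi_ia_i)\ge\E\ln\chi_1^2>-\ln4$, and Jensen's inequality yields
\[
\E\ln p_i\le\ln\E[a_i^T\Pi_ia_i\cdot p_i]-\E\ln(a_i^T\Pi_ia_i)\le\ln(20d^3J).
\]
Summing over $i$ and comparing with (\ref{low}), we get $2\pi e\,dD\ge v^{-n/\ell}(20d^3J)^{-2}$. Finally, $n/\ell\le\rho/(1-\rho)$ and $800\pi e<7000$. \hfill$\blacksquare$

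\subsection{The Scaling Law}

Combining the three theorems gives the following.

\begin{cor}\label{cor}
For $\rho<1$ there are positive constants $c,C$ such that, for all large $M$,
\[
c\,(\ln M)^{-2/(1-\rho)}\le D^{opt}(M)\le C\Bigl(\frac{\ln\ln M}{\ln M}\Bigr)^2 .
\]
Moreover, every sequence of codes with block length $(\ln M)^{o(1)}$ has $D\ge(\ln M)^{-2-o(1)}$, and some such sequence has $D=(\ln M)^{-2+o(1)}$.
\end{cor}

\textbf{Remarks:}

1. The scaling is discontinuous in the bandwidth ratio. At $\rho=1$, distortion $D$ needs of the order of $1/D$ sensors. At any $\rho<1$ it needs $\exp(D^{-\Theta(1)})$ sensors.

2. Theorem~\ref{thm:conv} is not asymptotic, and $J$ does not depend on $P$. A polynomial decay in $M$ therefore requires a total power that is itself polynomial in $M$.

3. The extra factor $1/(1-\rho)$ comes from one step in the proof of Lemma~\ref{lem:ball}, which allows a level set to pass $J^n$ times through a very small ball. We do not expect typical level sets to do so, but we have no proof.

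\begin{conj}
For every $\rho<1$, $D^{opt}(M)=(\ln M)^{-2+o(1)}$ with no restriction on the block length.
\end{conj}

\section{Conclusion: Implementation and Applications}\label{sec:concl}

Bandwidth compression, however slight, turns the $1/M$ law of the Gaussian sensor network into a polylogarithmic one. Within that limit, modulo-lattice operations with decoder prediction still gain over separation, even when separation is granted a cooperative channel.

The scheme uses a scalar lattice and short blocks, and all the sensors apply the same map. It is nevertheless an asymptotic construction. We made no attempt to reduce its constants, which are very large. It also relies on an average power constraint, on coherent reception, and on exact knowledge of the observation noise law.

Lemmas~\ref{lem:ball} and~\ref{lem:cr} do not involve the network. They apply to any dimension-reducing polynomial encoder of a Gaussian source, and may be useful for other analog compression problems. Besides the conjecture above, the exact polynomial rate when the total power grows polynomially in $M$ is left open.

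\appendix

\subsection{Proof of Lemma \ref{lem:synth}}

We drop the index $j$ from $k,\delta,L,R$.

\emph{A trigonometric approximation.} Let $K$ be the probability density on $[-4,4)$ proportional to $\cos^{2L}(\pi x/8)$, and let $\tilde b$ be the periodic convolution of $b$ with $K$. The mean of $\cos^{2L}$ over a period is $\binom{2L}{L}4^{-L}\ge1/(2L+1)$, and $\cos z\le e^{-z^2/2}$ for $|z|\le\pi/2$. So $K$ has mass at most $(2L+1)e^{-L(\pi\delta/8)^2}$ outside $(-\delta,\delta)$. At distance at least $\delta$ from $\Z$ we get
\[
|\tilde b-b|\le7(2C_0k^3+1)\exp\bigl(-C_0k(\pi/1024)^2\bigr).
\]
Fix $C_0$ so that this is at most $8^{-k}/2$ for all $k\ge1$.

The function $\tilde b$ is a sum of $2L+1$ exponentials $e^{i\pi lx/4}$, $|l|\le L$, with coefficients of modulus at most $7$. Thus $s\mapsto\tilde b(s/\Delta_j+u)$ has frequencies at most $\Omega=L/\Delta_j$, and its coefficients have total modulus at most $A=7(2L+1)$. By the choice of $C_1$ and $\Delta$, we have $\Omega R\le N/e^2$. Since $j^*=O(\ln N)$, both $k$ and $A$ are bounded by a power of $\ln N$, uniformly in $j\le j^*$.

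\emph{A polynomial approximation.} Let $p$ be the Taylor polynomial of $\tilde b(s/\Delta_j+u)$ at $s=0$, of degree $N-1$. For $|s|\le R$ the remainder is at most
\[
A(\Omega R)^N/N!\le Ae^{-N}\le8^{-k}/2
\]
when $M$ is large. This proves the approximation property. Since $R\ge1$ we have $\Omega\le N$, and so $|p(z)|\le Ae^N\max(1,|z|)^N$ for all complex $z$.

\emph{Deconvolution.} Let $\psi_{j,u}(x)=\E\,p(x+i\sigma W')$. By (\ref{deconv}), its smoothed version is $p$. Also $\E|V+i\sigma W'|^{2N}\le(2+2\sigma^2)^NN!$, by comparison with a chi-square variable with two degrees of freedom. By Jensen's inequality,
\[
64^k\,\E\,\psi_{j,u}(V)^2\le64^kA^2e^{2N}\bigl(1+(2+2\sigma^2)^NN!\bigr)\le(C_2N)^N
\]
for large $M$, where $C_2$ depends only on $\sigma$. For large $M$ we have $C_2N\le\ln M$, so the right side is at most $(\ln M)^N\le\sqrt M$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:basic}}

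Let $G(S)=\sum_m\E[X_m|S]$, and let $g$ be the part of its Hermite expansion of degree at most $J$. Write $\|\cdot\|_2$ for the root mean square norm. By (\ref{mehler}), the triangle inequality and Cauchy--Schwarz,
\[
\|G-g\|_2\le(1+\sigma^2)^{-(J+1)/2}\sum_m\|X_m\|_2\le(1+\sigma^2)^{-(J+1)/2}\sqrt{MnP}<\sqrt{nP}.
\]
Now add $\tau\cdot(s_1,\ldots,s_n)$ to $g$. The leading $n\times n$ minor of $g'(0)$ becomes a monic polynomial in $\tau$. For a suitable small $\tau$ it is nonzero, and $\|G-g\|_2\le\sqrt{nP}$ still holds. A nonzero polynomial vanishes only on a null set, so $g'$ then has rank $n$ almost everywhere.

Let $\Xi=\sum_m(X_m-\E[X_m|S])$. Given $S$, its terms are independent and centered. Hence $\E\|\Xi\|^2\le nP$, and $\Xi$ is orthogonal to every square-integrable function of $S$. It follows that
\[
Y=g(S)+B+Z,\qquad B=G(S)-g(S)+\Xi,\qquad \E\|B\|^2\le2nP,
\]
with $Z$ independent of $(S,B)$. By convexity of relative entropy, the left side of (\ref{kl}) is at most
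\[
\E\,\mathrm{KL}\bigl(\mathcal N(B,I)\,\|\,\mathcal N(0,vI)\bigr)=\frac12\Bigl(n\ln v+\frac{n+\E\|B\|^2}{v}-n\Bigr)\le\frac n2\ln v .
\]
\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:ball}}

The posterior on a level set is weighted by the reciprocal of the Jacobian, whose degree grows with $n$. We avoid this high degree by introducing an auxiliary vector $\lambda\in\R^n$. Define
\[
\xi=g'(s)^T\lambda\in\R^d,\qquad \Phi(s,\lambda)=\|s\|^2+\|\xi\|^2,\qquad \Phi_*(y,\lambda)=\min_{s:\,g(s)=y}\Phi(s,\lambda),
\]
where the minimum over an empty set is $+\infty$.

\emph{Step 1: a volume bound.} We claim that
\begin{equation}\label{vol}
\iint e^{-\Phi_*(y,\lambda)/2}\,dy\,d\lambda\le(2\pi)^n\,2^d\,4^{d+n}J^\ell .
\end{equation}
For $c\in\R^d$, let $\Phi^c$ and $\Phi^c_*$ be defined with $\|s-c\|^2$ in place of $\|s\|^2$. Pointwise, $\limsup_{c\to0}\Phi^c_*\le\Phi_*$. By Fatou's lemma it suffices to prove (\ref{vol}) for $\Phi_*^c$, for almost every $c$.

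Consider the polynomial map from $\R^{d+2n}$ to $\R^d$ given by
\[
\Gamma(s,\lambda,\mu)=s+\tfrac12\nabla_s\|g'(s)^T\lambda\|^2-g'(s)^T\mu .
\]
By Sard's theorem almost every $c$ is a regular value of $\Gamma$. For such $c$, the set $\mathcal V=\Gamma^{-1}(c)$ is a smooth manifold of dimension $2n$, or is empty. Almost every $y$ is a regular value of $g$. If the level set of such a $y$ is nonempty, then $\Phi^c(\cdot,\lambda)$ attains its minimum on it, and the minimizer satisfies the Lagrange condition $\Gamma=c$ for some $\mu$. The area formula for the map $(s,\lambda,\mu)\mapsto(g(s),\lambda)$ on $\mathcal V$ thus gives
\[
\iint e^{-\Phi^c_*/2}\,dy\,d\lambda\le\int_{\mathcal V}e^{-\Phi^c/2}\,\Bigl|\frac{\omega^n}{n!}\Bigr|,\qquad \omega=\sum_{j=1}^nd\lambda_j\wedge dg_j .
\]
The key identity is $\sum_j\lambda_j\,dg_j=\sum_i\xi_i\,ds_i$. Its exterior derivative reads $\omega=\sum_{i=1}^dd\xi_i\wedge ds_i$, so that
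\[
\frac{\omega^n}{n!}=\sum_{|I|=n}\ \bigwedge_{i\in I}(d\xi_i\wedge ds_i),
\]
where $I$ runs over subsets of $\{1,\ldots,d\}$. We bound each term by the area formula for the map $(s_I,\xi_I)$ on $\mathcal V$, using $\Phi^c\ge\|s_I-c_I\|^2+\|\xi_I\|^2$. The term of $I$ contributes at most
\[
\iint e^{-(\|\alpha-c_I\|^2+\|\beta\|^2)/2}\,N_I(\alpha,\beta)\,d\alpha\,d\beta ,
\]
where $N_I(\alpha,\beta)$ counts the points of $\mathcal V$ with $(s_I,\xi_I)=(\alpha,\beta)$ at which this map is nonsingular.

Substitute $s_I=\alpha$. These points are then nonsingular solutions of the $d+n$ equations $\Gamma=c$, $\xi_I=\beta$. The unknowns are the remaining $\ell$ entries of $s$ and the $2n$ entries of $(\lambda,\mu)$. Each equation has degree at most $2J$ in the first group, and at most $2$ in the second. By (\ref{bezout}),
\[
N_I\le\binom{d+n}{\ell}(2J)^\ell\,2^{2n}\le4^{d+n}J^\ell .
\]
The Gaussian integral equals $(2\pi)^n$, and there are at most $2^d$ sets $I$. This proves (\ref{vol}).

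\emph{Step 2: the area of a level set in a ball.} For a regular value $y$, the set $g^{-1}(y)$ is a manifold of dimension $\ell$. Its area element is at most the sum of the absolute values of its projections on the coordinate $\ell$-planes. Each projection has at most $J^n$ nonsingular preimages over any point, by B\'ezout's theorem. The unit ball of $\R^\ell$ has volume at most $(2\pi e/\ell)^{\ell/2}$. Hence, for every ball $\mathcal B$ of radius $r$, the $\ell$-dimensional Hausdorff measure satisfies
\begin{equation}\label{area}
\mathcal H^\ell\bigl(g^{-1}(y)\cap\mathcal B\bigr)\le2^dJ^n\Bigl(\frac{2\pi er^2}{\ell}\Bigr)^{\ell/2}.
\end{equation}

\emph{Step 3: the probability.} Let $\mathcal J(s)=\sqrt{\det g'(s)g'(s)^T}$, which is positive almost everywhere. Since $\int e^{-\|\xi\|^2/2}d\lambda=(2\pi)^{n/2}/\mathcal J(s)$, the density of $S$ can be written as
\[
(2\pi)^{-(d+n)/2}\,\mathcal J(s)\int e^{-\Phi(s,\lambda)/2}\,d\lambda .
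\]
Let $\mathcal B_y$ be the ball of radius $r$ around $\phi(y)$. By the coarea formula, the probability in the lemma equals
\[
(2\pi)^{-(d+n)/2}\iint\int_{g^{-1}(y)\cap\mathcal B_y}e^{-\Phi(s,\lambda)/2}\,d\mathcal H^\ell(s)\,dy\,d\lambda .
\]
Replace $\Phi$ by $\Phi_*$, and apply (\ref{area}) and (\ref{vol}). The powers of $2\pi$ cancel, and what remains is $4^{2d+n}J^d(er^2/\ell)^{\ell/2}$. Since $n<d$, the lemma follows. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:cr}}

Choose as many rows of $h'$ as its maximal rank, linearly independent at some point, and let $A(s)$ be the matrix that they form. Let $\kappa=\det(AA^T)$. This is a nonnegative polynomial, positive almost everywhere. (If $h$ is constant, take $\kappa=1$ and $Q=I$ below.) The matrix
\[
Q=\kappa I-A^T\mathrm{adj}(AA^T)A
\]
is polynomial, and equals $\kappa\Pi$ wherever $\kappa>0$. By continuity, $h'Q=0$ and $0\preceq Q\preceq\kappa I$ everywhere. Both $\kappa$ and $Q$ have degree at most $2dJ$.

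For $\epsilon>0$ let $\Pi_\epsilon=Q/(\kappa+\epsilon)$. Its entries are smooth and lie in $[-1,1]$. Along a line parallel to a coordinate axis, each entry is a rational function with at most $4dJ$ intervals of monotonicity. Its total variation on that line is thus at most $8dJ$. The standard Gaussian density is below $1/2$, so
\[
\E\bigl|\partial_j(\Pi_\epsilon)_{jl}(S)\bigr|\le4dJ\qquad\text{for all }j,l .
\]
The vector field $w=\Pi_\epsilon a$ therefore satisfies $\|w\|\le\|a\|$ and
\begin{equation}\label{div}
\E\bigl|S^Tw(S)-\mathrm{div}\,w(S)\bigr|\le\sqrt d\,\|a\|+4d^2J\sum_l|a_l|\le5d^{5/2}J\|a\| .
\end{equation}

Let $f(s)=F(a^Ts,h(s))$. Since $h'w=0$, we have
\[
w^T\nabla f=a^T\Pi_\epsilon a\cdot\partial_tF\ge0 .
\]
For a smooth compactly supported $\chi$ with $0\le\chi\le1$, Gaussian integration by parts gives
\[
\E[\chi\,w^T\nabla f]=\E[f\chi\,(S^Tw-\mathrm{div}\,w)]-\E[f\,w^T\nabla\chi].
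\]
Let $\chi\to1$ with $\nabla\chi\to0$ uniformly. Using $0\le f\le1$, (\ref{div}) and Fatou's lemma, we obtain the claimed bound with $\Pi_\epsilon$ in place of $\Pi$. As $\epsilon\downarrow0$, $a^T\Pi_\epsilon a$ increases to $a^T\Pi a$ almost everywhere, and monotone convergence completes the proof. \hfill$\blacksquare$

\end{document}
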